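\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T^2}
\newcommand{\p}{\partial}
\newcommand{\rd}{\mathrm d}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\bx}{\overline x}
\newcommand{\by}{\overline y}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\neta}{\nabla_{\eta}}
\newcommand{\init}{_{\mathrm{in}}}
\newcommand{\jump}[1]{\llbracket#1\rrbracket}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

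\title[A priori estimates for entropy waves]{A short proof of the a priori
estimates for entropy waves of the Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q31, 35R35, 35B45, 76N10}
\keywords{compressible Euler, contact discontinuity, entropy wave,
div-curl estimate}

\begin{abstract}
An entropy wave is a contact discontinuity of the compressible Euler equations
across which the pressure and the whole velocity are continuous. Wang, Zhang and
Zhao proved a priori estimates for such waves, without loss of regularity, under
the Taylor sign condition. Their proof rests on a paradifferential evolution
equation for the interface. We give an elementary proof in which no such
equation appears. The acceleration of the fluid is continuous across the
interface, so one $L^2$ energy and the div-curl identity in the whole slab
control it. The acceleration is also normal to the interface, so it determines
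the slope of the interface algebraically. The argument gives half a derivative
more for the interface and one derivative more for the pressure, and it applies
to either sign of the Taylor coefficient.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Presentation of the problem}

Let $\Om=\TT\times(-1,1)$ be a slab with walls $\Ga^\pm=\TT\times\{\pm1\}$. A
moving graph $\Ga_f=\{x_3=f(t,\bx)\}$, where $\bx=(x_1,x_2)$, divides it into
\[
 \Om^\pm=\{x\in\Om:\ x_3\gtrless f(t,\bx)\}.
\]
In each of $\Om^\pm$ the pressure $p$, the velocity $u$ and the entropy $S$ solve
the compressible Euler equations
\begin{equation}\label{eq:Euler}
\begin{cases}
 \frac1{\ga p}D_tp+\nabla\cdot u=0,\\
 \rho D_tu+\nabla p=0,\\
 D_tS=0.
\end{cases}
\end{equation}
Here $D_t=\p_t+u\cdot\nabla$, and the density $\rho$ is determined by
$p=A\rho^\ga\mathrm e^S$, with constants $A>0$ and $\ga>1$. Write
$N=(-\p_1f,-\p_2f,1)^\top$, and let $\jump g=g^+-g^-$ be the jump of $g$ across
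$\Ga_f$. The boundary conditions are
\begin{equation}\label{eq:bc}
 \jump p=0,\quad \jump u=0,\quad \p_tf=u\cdot N\quad\text{on }\Ga_f,
 \qquad u_3=0\quad\text{on }\Ga^\pm.
\end{equation}
A solution with $\jump\rho\neq0$, or equivalently $\jump S\neq0$, is called an
entropy wave. Its Taylor coefficient is
\begin{equation}\label{def:theta}
 \theta=\frac N{|N|}\cdot\jump{\nabla p},
\end{equation}
and the Taylor sign condition is the inequality $\theta>0$.

Our aim is a short, self-contained proof of the a priori estimates for
\eqref{eq:Euler}--\eqref{eq:bc} obtained by Wang, Zhang and Zhao
\cite[Theorem 3.2]{WZZ}. The statement is Theorem \ref{thm} below.

\subsection{History and related works}

The local theory of multi-dimensional shocks and rarefaction waves goes back to
Majda \cite{Majda} and Alinhac \cite{Alinhac}. Contact discontinuities are
exposed to the Kelvin--Helmholtz and Rayleigh--Taylor instabilities
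\cite{Ebin,GT}. Coulombel and Secchi \cite{CS} treated supersonic vortex sheets
in two dimensions, and Chen and Wang \cite{CW} raised the corresponding question
for entropy waves.

The estimates of \cite{WZZ} address that question. Following the Eulerian method
of \cite{SWZ}, the authors derive an equation of the form
$D_t^2\p_if+\mathfrak aT_\lambda\p_if=\cdots$, where $T_\lambda$ is the
paradifferential principal part of the Dirichlet--Neumann operator and
$\mathfrak a$ is a positive multiple of $\theta$. When $\theta>0$ this equation
has an energy, which controls the interface. The pressure and the velocity are
then recovered in each phase from elliptic estimates on domains of Sobolev class.

We estimate the fluid first and the interface last. The proof has two main
points.
\begin{itemize}
\item The acceleration $D_tu$ does not jump across $\Ga_f$. It is therefore an
$H^1$ vector field on the whole slab, and its divergence and curl control its
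gradient with no contribution from the interface. The same is true of its
tangential derivatives. In Lagrangian coordinates this reduces all the interior
estimates to a single $L^2$ energy. No condition on $\theta$ is involved.
\item Where $\theta\neq0$, the acceleration is a nonzero multiple of $N$. Hence
\[
 \p_if=-\frac{D_tu_i}{D_tu_3}\Big|_{\Ga_f}\qquad(i=1,2),
\]
and the estimate of the interface follows from the trace theorem.
\end{itemize}
Beyond calculus, we use only the Sobolev embeddings and the trace theorem on a
flat slab, and Plancherel's theorem.

Several ingredients come from earlier work. The energy of the pure material
derivatives is the one in \cite[Section 4.2]{WZZ}. The fact that the tangential
pressure gradient vanishes on $\Ga_f$, which is the content of the second point,
is observed in \cite[Section 3.4]{WZZ}, where it supplies a Dirichlet condition
for the pressure. Estimating time derivatives and then recovering space
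derivatives from the divergence and the curl is a classical scheme; see Schochet
\cite{Schochet} for fixed domains and \cite{CLS,LL} for free boundaries.
Christodoulou and Lindblad \cite{CL} read the geometry of a free surface from the
pressure, and elliptic regularity of two-phase free boundaries goes back to
\cite{KNS}. Our Lagrangian setting is that of Wang and Xin \cite{WX}. For MHD
contact discontinuities, they removed the sign condition of \cite{MTT} by using a
transversal magnetic field, a mechanism that is not available here. What we add
is the div-curl estimate for the acceleration across the interface, and its use
in place of the evolution equation for $f$.

Section \ref{sec:prelim} fixes the coordinates, and Section \ref{sec:reform}
contains the equations for the acceleration and the theorem. The energy estimate
is in Section \ref{sec:basic}. Section \ref{sec:full} closes the interior
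estimates, and Section \ref{sec:f} treats the interface. The elementary
inequalities used along the way are proved in Appendices \ref{app:elliptic} and
\ref{app:product}.

\section{Preliminaries}\label{sec:prelim}

As in \cite{WZZ}, the estimates are a priori estimates for piecewise smooth
solutions on a time interval $[0,T]$. This means that $f$ is smooth with $|f|<1$,
that $(p,u,S)$ is smooth up to the boundary in each phase, and that $p>0$.
Smoothness serves only to justify the differentiations and does not enter any
constant. The subscript ``in'' marks values at $t=0$.

\subsection{Lagrangian coordinates}

Set $\Om_*^\pm=\{y\in\Om:\ y_3\gtrless0\}$ and $\Ga_*=\{y_3=0\}$. Define
$\eta(t,y)$ by
\begin{equation}\label{def:eta}
 \p_t\eta=u(t,\eta),\qquad
 \eta(0,y)=\big(\by,\ y_3+(1-|y_3|)f\init(\by)\big).
\end{equation}
By \eqref{eq:bc}, $u$ is Lipschitz on $\overline\Om$, and $D_t$ is tangent to the
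walls and to the moving interface. So $\eta(t,\cdot)$ is a homeomorphism of
$\overline\Om$ which preserves $\Ga^\pm$, takes $\Ga_*$ to $\Ga_f$, and restricts
to diffeomorphisms $\overline{\Om_*^\pm}\to\overline{\Om^\pm}$. The Jacobian
$J=\det\nabla\eta$ is positive, and $J|_{t=0}=1\mp f\init$ in $\Om^\pm_*$. With
$\neta=(\nabla\eta)^{-\top}\nabla$, the chain rule reads
\begin{equation}\label{eq:chain}
 (D_tg)\circ\eta=\p_t(g\circ\eta),\qquad (\nabla g)\circ\eta=\neta(g\circ\eta).
\end{equation}

\subsection{Notations}

Throughout, $\ka\ge4$ is an integer, and constants may depend on $\ka,\ga,A$.
Derivatives are taken in each phase separately. Accordingly $\norm{g}_{H^j}$ is
the sum of the $H^j$ norms over the two phases, which are $\Om^\pm$ for Eulerian
functions and $\Om^\pm_*$ for Lagrangian ones. We abbreviate
$\norm{\cdot}_{L^2(\Om)}$ to $\norm{\cdot}$.

In Lagrangian coordinates we write $\p=(\p_0,\p_1,\p_2,\p_3)$ with $\p_0=\p_t$,
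and $\p^\al$ with $\al=(\al_0,\dots,\al_3)$. At each fixed time we put
\[
 \tn g_m=\sum_{|\al|\le m}\norm{\p^\al g}.
\]
The symbol $C(\cdot)$ denotes a continuous nondecreasing function which may
change from line to line.

\section{Reformulation and main result}\label{sec:reform}

\subsection{Evolution of the pressure, the velocity and the entropy}

Let $(q,v,s,\varrho)=(p,u,S,\rho)\circ\eta$. For a scalar $P$ and a vector $V$,
define
\begin{equation}\label{def:L}
 \cL(P,V)=\Big(\frac1{\ga q}\p_tP+\neta\cdot V,\ \ \varrho\,\p_tV+\neta P\Big).
\end{equation}
Then \eqref{eq:Euler} becomes
\begin{equation}\label{eq:Lag}
 \cL(q,v)=0,\qquad \p_ts=0,\qquad \p_t\eta=v.
\end{equation}
We collect the lower order quantities in the vector
\[
 Y=(\nabla\eta,\ q,\ v,\ s,\ \p q,\ \p v,\ \p s).
\]
A \emph{coefficient} is an expression $H(Y)$, where $H$ is a fixed smooth
function on the set $\{q>0,\ \det\nabla\eta>0\}$. For example,
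$\cL=\sum_{\mu=0}^3B^\mu\p_\mu$, where the matrices $B^\mu$ are coefficients
that depend only on $(\nabla\eta,q,s)$. Since $\p_t\nabla\eta=\nabla v$, the
matrices $\p_tB^\mu$ are coefficients too.

\subsection{Evolution of the acceleration}

Our main unknown is
\[
 W=(\p_tq,\ a),\qquad a=\p_tv=(D_tu)\circ\eta.
\]
Differentiate $\cL(q,v)=0$ in time, and take the curl of
$a=-\varrho^{-1}\neta q$. This gives
\begin{equation}\label{eq:W}
 \cL W=G,\qquad \neta\times a=G',
\end{equation}
where
\[
 G=-\sum_\mu(\p_tB^\mu)\,\p_\mu(q,v),\qquad
 G'=-\neta\varrho^{-1}\times\neta q.
\]
Both $G$ and $G'$ are coefficients.

\subsection{Compatibility conditions}

By \eqref{eq:bc}, the pair $(P,V)=(q,v)$ satisfies
\begin{equation}\label{eq:match}
 \jump P=0,\quad\jump V=0\quad\text{on }\Ga_*,\qquad V_3=0\quad\text{on }\Ga^\pm.
\end{equation}
These conditions are preserved by $\p_t$, $\p_1$ and $\p_2$. Therefore
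\begin{equation}\label{eq:matchW}
 \p^\al W\ \text{ satisfies \eqref{eq:match} whenever }\al_3=0.
\end{equation}
In particular, the compatibility conditions $\jump{D_t^lp}=0$ and
$\jump{D_t^lu}=0$, $0\le l\le\ka+1$, which are imposed in \cite{WZZ}, hold for
every piecewise smooth solution.

Since $\jump p=0$, the vector $\jump{\nabla p}$ is normal to $\Ga_f$, and so it
equals $\theta N/|N|$. Since $\jump{D_tu}=0$, the jump of the momentum equation
is
\begin{equation}\label{eq:key}
 \jump\rho\,D_tu=-\theta\,\frac N{|N|}\qquad\text{on }\Ga_f.
\end{equation}

\subsection{Main result}

We use the energy norm of \cite{WZZ},
\begin{equation}\label{def:E}
\begin{aligned}
 \cE(t)={}&\norm f_{H^\ka(\TT)}+\norm{D_tf}_{H^{\ka-\frac12}(\TT)}
 +\norm{(p,u,S)}_{H^\ka}+\norm{D_tu}_{H^{\ka-1}}\\
 &+\sum_{l=2}^{\ka+1}\norm{D_t^lu}_{H^{\ka+1-l}}
 +\sum_{l=1}^{\ka+1}\norm{(D_t^lp,D_t^lS)}_{H^{\ka+1-l}},
\end{aligned}
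\end{equation}
in which $D_tf=\p_tf+u_1\p_1f+u_2\p_2f=u_3|_{\Ga_f}$. Put $M_0=\cE(0)$ and
$M=\sup_{[0,T]}\cE$.

\begin{thm}\label{thm}
Let $\ka\ge4$ be an integer, and let $(f,p,u,S)$ be a piecewise smooth solution
of \eqref{eq:Euler}--\eqref{eq:bc} on $[0,T]$. Assume that, for some constants
$0<c_0<C_0$,
\begin{enumerate}
\item[(a)] $c_0\le\rho\init\le C_0$ and $c_0\le p\init\le C_0$;
\item[(b)] $|f\init|\le1-c_0$;
\item[(c)] $\theta\init\ge c_0$.
\end{enumerate}
There are positive constants $T_0$ and $C$, depending only on $M_0,c_0,C_0$, such
that if $T\le T_0$, then on $[0,T]$
\begin{enumerate}
\item $M\le C$, and hence $M\le C(M_0,c_0,C_0)+TC(M,c_0,C_0)$;
\item $|f|\le1-\frac{c_0}2$;
\item $\theta\ge\frac{c_0}2$;
\item $\norm f_{H^{\ka+\frac12}(\TT)}+\norm{D_tu}_{H^\ka}
+\norm p_{H^{\ka+1}}\le C$.
\end{enumerate}
The statement remains true if $\theta$ is replaced by $-\theta$ in \textup{(c)}
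and \textup{(3)}.
\end{thm}

\begin{rem}
Conclusions (1)--(3) under hypotheses (a)--(c) are the main theorem of
\cite{WZZ}. Conclusion (4) and the case $\theta<0$ are additional. The latter
does not conflict with the Rayleigh--Taylor ill-posedness in \cite{GT}, where
only the normal velocity is required to be continuous. Requiring $\jump u=0$ at
all times is much more restrictive, as \eqref{eq:key} shows. Like the result of
\cite{WZZ}, Theorem \ref{thm} does not assert that solutions exist.
\end{rem}

The proof uses two Lagrangian quantities, a lower order norm and a top order
energy:
\begin{align}
 \cF(t)&=\tn Y_{\ka-1}+\norm{1/q}_{L^\infty}+\norm{1/J}_{L^\infty},
 \label{def:F}\\
 \cT(t)&=\int_\Om J\Big(\frac{|\p_t^{\ka+1}q|^2}{\ga q}
 +\varrho\,|\p_t^{\ka+1}v|^2\Big)\rd y.\label{def:T}
\end{align}

\section{Basic energy estimates}\label{sec:basic}

\subsection{Lower order estimates}

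\begin{prop}\label{prop:low}
Every coefficient $H=H(Y)$ satisfies
\begin{equation}\label{est:coef}
 \norm H_{L^\infty}+\tn H_{\ka-1}\le C(\cF),\qquad
 \tn{\p_tH}_{\ka-1}\le C(\cF)\big(1+\tn W_\ka\big).
\end{equation}
Moreover,
\begin{equation}\label{est:F}
 \cF(t)\le\cF(0)+\int_0^tC(\cF)\big(1+\tn W_\ka\big)\rd t'.
\end{equation}
\end{prop}

\begin{proof}
We have $|Y|\le C\cF$, $q\ge1/\cF$ and $J\ge1/\cF$. These inequalities confine
$Y$ to a compact subset of the domain of $H$, so the first estimate follows from
Lemma \ref{lem:product}(2). By \eqref{eq:Lag}, each nonzero component of $\p_tY$
is a component of $\nabla v$, $W$ or $\p W$. Hence
$\tn{\p_tY}_{\ka-1}\le C(\cF+\tn W_\ka)$. The second estimate now follows from
$\p_tH=H'(Y)\p_tY$ and Lemma \ref{lem:product}(1), because $H'(Y)$ is a
coefficient. To obtain \eqref{est:F}, take $H=Y$, $1/q$, $1/J$ in the second
estimate and integrate in time.
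\end{proof}

\subsection{Tangential energy of $(p,u)$}

\begin{prop}\label{prop:energy}
The energy \eqref{def:T} satisfies
\begin{equation}\label{est:T}
 \frac{\rd\cT}{\rd t}\le C(\cF)\big(1+\tn W_\ka\big)^2.
\end{equation}
\end{prop}

\begin{proof}
Let $(P,V)=\p_t^\ka W=\p_t^{\ka+1}(q,v)$. By \eqref{eq:W},
\[
 \cL(P,V)=\p_t^{\ka-1}(\p_tG)-\sum_\mu[\p_t^\ka,B^\mu]\p_\mu W.
\]
Apply Lemma \ref{lem:product}(3) with $m=\ka-1$, and then \eqref{est:coef}.
Since $G$ and $\p_tB^\mu$ are coefficients,
\[
 \norm{\cL(P,V)}\le\tn{\p_tG}_{\ka-1}
 +C\sum_\mu\tn{\p_tB^\mu}_{\ka-1}\tn W_\ka
 \le C(\cF)\big(1+\tn W_\ka\big).
\]
The definition \eqref{def:L} gives
\begin{align*}
 \frac{\rd\cT}{\rd t}={}&2\int_\Om J\,(P,V)\cdot\cL(P,V)\,\rd y
 +\int_\Om\Big\{\p_t\Big(\frac J{\ga q}\Big)P^2+\p_t(J\varrho)|V|^2\Big\}\rd y\\
 &-2\int_\Om J\,\neta\cdot(PV)\,\rd y.
\end{align*}
The last integral equals $\int_\Om\nabla\cdot\big((PV)\circ\eta^{-1}\big)\rd x$.
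It vanishes because, by \eqref{eq:matchW}, the field $(PV)\circ\eta^{-1}$ is
continuous across $\Ga_f$ and tangent to the walls. In the other two integrals,
the factors $J$, $\p_t(J/\ga q)$ and $\p_t(J\varrho)$ are coefficients, and
$\norm{(P,V)}\le\tn W_\ka$. This proves \eqref{est:T}.
\end{proof}

\section{Full estimates of $(p,u)$}\label{sec:full}

\subsection{Recovery of the space derivatives}

\begin{prop}\label{prop:elliptic}
At each time,
\begin{equation}\label{est:W}
 \tn W_\ka\le C(\cF)\big(1+\cT^{1/2}\big).
\end{equation}
\end{prop}

\begin{proof}
The components of $W$ are among those of $Y$, so $\tn W_{\ka-1}\le C(\cF)$. It
remains to bound the derivatives of order exactly $\ka$.

Let $|\al|=\ka-1$ and $(P,V)=\p^\al W$. Apply $\p^\al$ to both equations in
\eqref{eq:W}. The right sides are bounded in $L^2$ by \eqref{est:coef}. Each
commutator is a sum of terms $[\p^\al,H]\p_\mu W$, where $H$ is a coefficient.
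Since $\ka-2\ge2$, Lemma \ref{lem:product}(3) with $m=\ka-2$ gives
\[
 \norm{[\p^\al,H]\p_\mu W}\le C\tn H_{\ka-1}\tn W_{\ka-1}\le C(\cF).
\]
Thus $\norm{\cL(P,V)}+\norm{\neta\times V}\le C(\cF)$. Move the time derivatives
in $\cL(P,V)$ to the right side and use $\nabla P=(\nabla\eta)^\top\neta P$. We
obtain
\[
 \norm{\nabla P}+\norm{\neta\cdot V}+\norm{\neta\times V}
 \le C(\cF)\big(1+\norm{\p_t\p^\al W}\big).
\]
Part (1) of Lemma \ref{lem:divcurl} now yields
\begin{equation}\label{est:normal}
 \norm{\p_3\p^\al W}\le C(\cF)\big(1+\norm{\p_t\p^\al W}
 +\norm{\p_1\p^\al W}+\norm{\p_2\p^\al W}\big).
\end{equation}
If $\al_3=0$, then part (2) of that lemma applies by \eqref{eq:matchW}, and
\begin{equation}\label{est:tangential}
 \norm{\p_1\p^\al W}+\norm{\p_2\p^\al W}
 \le C(\cF)\big(1+\norm{\p_t\p^\al W}\big).
\end{equation}

Start from any derivative of $W$ of order $\ka$. Each use of \eqref{est:normal}
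lowers the number of factors $\p_3$ by one. When none is left, each use of
\eqref{est:tangential} replaces a factor $\p_1$ or $\p_2$ by $\p_t$. After at
most $2\ka$ steps only $\p_t^\ka W$ remains, and
$\norm{\p_t^\ka W}\le C(\cF)\cT^{1/2}$.
\end{proof}

\subsection{Closing the estimates}

From here on, $C$ denotes a constant that depends only on $M_0,c_0,C_0$.

\begin{prop}\label{prop:full}
Assume \textup{(a)} and \textup{(b)}. There is $T_0=T_0(M_0,c_0,C_0)>0$ such that,
for $0\le t\le T\le T_0$,
\begin{equation}\label{est:Lag}
 \cF+\tn W_\ka\le C
\end{equation}
and
\begin{equation}\label{est:Eul}
 \norm{(u,S)}_{H^\ka}+\norm p_{H^{\ka+1}}
 +\sum_{l=1}^{\ka+1}\norm{(D_t^lp,D_t^lu)}_{H^{\ka+1-l}}\le C.
\end{equation}
\end{prop}

\begin{proof}
At $t=0$ we have $q\ge c_0$, $J\ge c_0$ and
$\norm{\nabla\eta}_{H^{\ka-1}}\le C$, by (a), (b) and \eqref{def:eta}. The norm
$\cE(0)$ controls $D_t^l(p,u,S)$ in $H^{\ka-l}$ for $0\le l\le\ka$, and
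$D_t^{\ka+1}(p,u)$ in $L^2$. So \eqref{eq:chain} and Lemma \ref{lem:change} give
\[
 \tn{(q,v,s)}_\ka+\norm{\p_t^{\ka+1}(q,v)}\le C\qquad\text{at }t=0.
\]
The time derivatives of $\nabla\eta$ are controlled through
$\p_t\nabla\eta=\nabla v$. Hence the continuous function $Z=\cF+\cT$ satisfies
$Z(0)\le K$ for some $K=K(M_0,c_0,C_0)$.

Inserting \eqref{est:W} into \eqref{est:F} and \eqref{est:T}, we find a positive
nondecreasing function $C_1$ such that
\[
 Z(t)\le K+\int_0^tC_1\big(Z(t')\big)\rd t'.
\]
Therefore $Z$ cannot reach $K+1$ before the time $T_0=1/C_1(K+1)$. Together with
\eqref{est:W}, this proves \eqref{est:Lag}.

By \eqref{est:Lag}, Lemma \ref{lem:change} applies to $\eta(t,\cdot)$ with
uniform constants. The bound on $\cF$ controls $(p,u,S)$ in $H^\ka$. The bound on
$\tn W_\ka$ controls the sum in \eqref{est:Eul}, since
$(D_t^l(p,u))\circ\eta=\p_t^{l-1}W$. Finally $(\nabla p)\circ\eta=-\varrho a$ is
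a smooth function of $(q,s,a)$, so it is bounded in $H^\ka$ by Lemma
\ref{lem:product}(2) with $m=\ka$.
\end{proof}

\section{Estimates of the interface $f$}\label{sec:f}

Hypothesis (c) is used only in this section.

\begin{prop}\label{prop:f}
Assume \textup{(a)}, \textup{(b)} and $|\theta\init|\ge c_0$. After decreasing
$T_0=T_0(M_0,c_0,C_0)$, we have for $0\le t\le T\le T_0$
\begin{equation}\label{est:pointwise}
 |f|\le1-\frac{c_0}2,\qquad|\theta|\ge\frac{c_0}2,
\end{equation}
and
\begin{equation}\label{est:f}
 \norm f_{H^{\ka+\frac12}(\TT)}+\norm{D_tf}_{H^{\ka-\frac12}(\TT)}\le C.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{est:Lag} and \eqref{est:coef}, the functions $\p_t\eta$,
$\p_t\nabla\eta$ and $\p_t(\varrho a)$ are bounded by $C$ in $L^\infty$. On
$\Ga_*$, the height of the interface is $\eta_3$, and
$|\theta|\circ\eta=|\jump{\varrho a}|$ by \eqref{eq:key}. It follows that
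$|f|\le1-c_0+Ct$ and $|\theta|\ge c_0-Ct$. This gives \eqref{est:pointwise} when
$T_0$ is small.

To pass from $\Ga_*$ to the graph variable $\bx$, fix $t$ and consider
\[
 \Psi(y)=\big(\eta_1(t,y),\ \eta_2(t,y),\ y_3\big),\qquad y\in\overline{\Om_*^+}.
\]
This is the identity at $t=0$, so $|\nabla\Psi-I|\le Ct\le\frac12$ when $T_0$ is
small. On each horizontal plane, $\Psi$ lifts to the identity plus a periodic
contraction. Hence $\Psi$ is a diffeomorphism of $\overline{\Om^+_*}$ onto
itself, with $\det\nabla\Psi\ge\frac18$ and
$\norm{\nabla\Psi}_{H^{\ka-1}}\le C$. For a function $g$ on $\Om_*^+$, put
$g^\flat(\bx)=g(\Psi^{-1}(\bx,0))$. Lemma \ref{lem:change} and the trace theorem
on $\Om_*^+$ give
\begin{equation}\label{est:trace}
 \norm{g^\flat}_{H^{\ka-\frac12}(\TT)}\le C\norm g_{H^\ka(\Om_*^+)}.
\end{equation}
The point $\Psi^{-1}(\bx,0)$ lies on $\Ga_*$, and $\eta$ maps it to
$(\bx,f(t,\bx))$. Thus
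\[
 f=\eta_3^\flat,\qquad D_tf=v_3^\flat,\qquad D_tu|_{\Ga_f}=a^\flat.
\]
By \eqref{est:trace} and \eqref{est:Lag}, both $f$ and $D_tf$ are bounded in
$H^{\ka-\frac12}(\TT)$. In particular $|N|\le C$.

We now use \eqref{eq:key}. Since $|\theta|\ge c_0/2$, it shows that
$\jump\rho\ne0$ and that $a^\flat=a_3^\flat N$. Since $|\jump\rho|\le C$, it also
shows that
\[
 |a_3^\flat|=\frac{|\theta|}{|\jump\rho|\,|N|}\ge\delta
\]
for some $\delta=\delta(M_0,c_0,C_0)>0$. Choose $\chi\in C^\infty(\R)$ with
$\chi(z)=1/z$ for $|z|\ge\delta$. Then
\[
 \p_if=-\frac{a_i^\flat}{a_3^\flat}=-\big(a_i\,\chi(a_3)\big)^\flat,
 \qquad i=1,2.
\]
By \eqref{est:Lag} and Lemma \ref{lem:product}(2), $a_i\chi(a_3)$ is bounded in
$H^\ka(\Om_*^+)$. So \eqref{est:trace} bounds $\p_if$ in $H^{\ka-\frac12}(\TT)$,
and \eqref{est:f} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Since $D_t^lS=0$ for $l\ge1$, the estimates \eqref{est:Eul} and \eqref{est:f}
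bound every term of $\cE$ and every term in (4). Conclusion (2) is in
\eqref{est:pointwise}. The function $\theta$ is continuous and, by
\eqref{est:pointwise}, never vanishes. It therefore keeps its initial sign, which
gives (3) for either sign.
\end{proof}

\appendix

\section{Elliptic estimates}\label{app:elliptic}

\begin{lem}\label{lem:divcurl}
Let $V$ be a vector field which is $C^1$ on each of $\overline{\Om_*^\pm}$.
\begin{enumerate}
\item Without any boundary condition,
\[
 \norm{\p_3V}\le C(\cF)\big(\norm{\neta\cdot V}+\norm{\neta\times V}
 +\norm{\p_1V}+\norm{\p_2V}\big).
\]
\item If $\jump V=0$ on $\Ga_*$ and $V_3=0$ on $\Ga^\pm$, then
\[
 \norm{\nabla V}\le C(\cF)\big(\norm{\neta\cdot V}+\norm{\neta\times V}\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
The quantities $\nabla\eta$, $(\nabla\eta)^{-1}$, $J$ and $1/J$ are bounded by
$C(\cF)$. Both parts rest on the identity
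\begin{equation}\label{eq:Lagrange}
 |\xi|^2|z|^2=|\xi\cdot z|^2+|\xi\times z|^2,\qquad\xi\in\R^3,\ z\in\mathbb C^3.
\end{equation}

(1) Let $n=(\nabla\eta)^{-\top}e_3$, so that $|n|\ge1/|\nabla\eta|$. Then
$n\cdot\p_3V$ and $n\times\p_3V$ differ from $\neta\cdot V$ and $\neta\times V$
by bounded multiples of $\p_1V$ and $\p_2V$. Use \eqref{eq:Lagrange} with $\xi=n$
and $z=\p_3V$.

(2) The field $w=V\circ\eta^{-1}$ is continuous across $\Ga_f$, so it belongs to
$H^1$ of the whole slab, and $w_3=0$ on $\Ga^\pm$. Reflect it across the walls,
evenly for $w_1,w_2$ and oddly for $w_3$. The result is an $H^1$ field on the
torus $\TT\times(\R/4\mathbb Z)$, and $|\nabla w|$, $|\nabla\cdot w|$,
$|\nabla\times w|$ are even under the reflections. Plancherel's theorem and
\eqref{eq:Lagrange} give
\[
 \int_\Om|\nabla w|^2\rd x
 =\int_\Om\big(|\nabla\cdot w|^2+|\nabla\times w|^2\big)\rd x.
\]
The change of variables $x=\eta(t,y)$ completes the proof.
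\end{proof}

\section{Product and commutator estimates}\label{app:product}

The two lemmas below are standard. We include their proofs, which use only the
embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$ on $\Om_*^\pm$.

\begin{lem}\label{lem:product}
Let $m\ge2$ be an integer.
\begin{enumerate}
\item $\norm g_{L^\infty}\le C\tn g_m$ and $\tn{gh}_m\le C\tn g_m\tn h_m$.
\item If $g$ takes values in a compact set $K$ and $H$ is smooth near $K$, then
$\tn{H(g)}_m\le C_{H,K}(1+\tn g_m)^m$.
\item If $|\al|\le m+1$, then
\[
 \norm{[\p^\al,g]h}\le C\sum_{\mu:\,\al_\mu>0}\tn{\p_\mu g}_m\tn h_m.
\]
\end{enumerate}
\end{lem}

\begin{proof}
If $|\beta|\le m-2$, then $\norm{\p^\beta g}_{L^\infty}\le C\tn g_m$. We claim
that
\begin{equation}\label{est:multi}
 \norm{\p^{\beta^1}g_1\cdots\p^{\beta^r}g_r}\le C\tn{g_1}_m\cdots\tn{g_r}_m
 \qquad\text{if }|\beta^1|+\dots+|\beta^r|\le m.
\end{equation}
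Put all factors of order at most $m-2$ in $L^\infty$. If at most one factor is
left, put it in $L^2$. Otherwise $m=2$ and exactly two factors are left, both of
order one; put them in $L^4$. This proves \eqref{est:multi}.

Parts (1) and (2) follow from \eqref{est:multi} by the Leibniz rule and the chain
rule. For (3), note that $[\p^\al,g]h$ is a linear combination of terms
$\p^\beta(\p_\mu g)\,\p^{\beta'}h$ with $\al_\mu>0$ and
$|\beta|+|\beta'|=|\al|-1\le m$.
\end{proof}

\begin{lem}\label{lem:change}
Let $D$ be $\Om_*^+$ or $\Om_*^-$, and let $\Phi:\overline D\to\overline{D'}$ be
a smooth diffeomorphism, where $D'\subset\Om$. Suppose that
$\norm{\nabla\Phi}_{H^{\ka-1}(D)}\le K$ and $\det\nabla\Phi\ge1/K$. Then, for
every integer $0\le j\le\ka$,
\[
 C(K)^{-1}\norm g_{H^j(D')}\le\norm{g\circ\Phi}_{H^j(D)}
 \le C(K)\norm g_{H^j(D')}.
\]
\end{lem}

\begin{proof}
Let $B$ be either $(\nabla\Phi)^\top$ or its inverse. Lemma \ref{lem:product}(2),
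applied to time-independent functions, gives $\norm B_{H^{\ka-1}(D)}\le C(K)$.
Multiplication by $B$ is bounded on $H^j(D)$ for $0\le j\le\ka-1$. Indeed,
consider a term $\p^\beta B\,\p^{\beta'}h$ with $|\beta|+|\beta'|\le j$. Either
$|\beta|\le1$ and the first factor is in $L^\infty$, or $|\beta'|\le j-2$ and the
second is. In both cases the other factor is in $L^2$.

The case $j=0$ of the lemma is a change of variables. The step from $j$ to $j+1$
follows by applying case $j$ to $\nabla g$ and using
$\nabla(g\circ\Phi)=(\nabla\Phi)^\top\,(\nabla g)\circ\Phi$.
\end{proof}

\end{document}
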